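\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Nearly K\"ahler sin-cones from one identity]
{Nearly K\"ahler $6$-manifolds with conical singularities\\ from one exterior identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Ivanov, Mu\~noz and Ugarte that the sin-cone over a Sasaki-Einstein $5$-manifold is nearly K\"ahler, with two conical singularities when the base is compact. We show that the two nearly K\"ahler equations are the cases $k=3$ and $k=4$ of one identity, which holds for arbitrary forms on an arbitrary manifold and is proved by the product rule. The same identity gives the converse, and also the nearly parallel $G_2$-structure on the sin-cone over a nearly K\"ahler $6$-manifold. We include a short proof that totally geodesic hypersurfaces of nearly K\"ahler $6$-manifolds are Sasaki-Einstein.
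\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(\eta,\omega_1,\omega_2,\omega_3)$ be the differential forms which describe, following Conti and Salamon \cite{CS}, an $SU(2)$-structure on a $5$-manifold $N^5$. The structure is called \emph{Sasaki-Einstein} when
\begin{equation}\label{se}
d\eta=-2\omega_3,\qquad d\omega_1=3\eta\wedge\omega_2,\qquad d\omega_2=-3\eta\wedge\omega_1 .
\end{equation}
One dimension higher, an $SU(3)$-structure $(F,\Psi_+,\Psi_-)$ is called \emph{nearly K\"ahler} when \cite{Hit}
\begin{equation}\label{nk}
dF=3\Psi_+,\qquad d\Psi_-=-2F\wedge F .
\end{equation}
Fern\'andez, Ivanov, Mu\~noz and Ugarte \cite[Theorem 3.7]{FIMU} discovered that every solution of \eqref{se} gives an explicit solution of \eqref{nk} on the sin-cone $N^5\times(0,\pi)$, whose metric is $dt^2+\sin^2t\,g_5$.

Two kinds of proof are known. The first is by calculation. In \cite{FIMU} the equations \eqref{nk} are rewritten as two constraints and three evolution equations, and a family of $SU(2)$-structures is substituted into these. One can also differentiate $F$ and $\Psi_-$ separately, as in the proof of \cite[Corollary 3.8]{FIMU}, or start from a rotated coframe, as Bunk, Lechtenfeld, Popov and Sperling do \cite[Section 3.3]{BLPS}. The second kind is due to Moroianu and Ornea \cite[Lemma 5.2]{MO}; see also \cite{BG,FH}. The cone over the sin-cone is the product of a line and the cone over $N^5$, so its holonomy lies in $SU(3)\subset G_2$. This argument is brief, but it rests on the holonomy characterizations of both geometries \cite{Bar}, and a further calculation is needed to recover the forms $F$ and $\Psi_\pm$.

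Our goal is a proof which needs neither the separate verifications nor the holonomy theory. The point is that every equation in \eqref{se} and \eqref{nk} has the shape $dA=kB$, where $k$ is the degree of $B$. Two equations of this shape on any manifold, of consecutive degrees, are equivalent to one such equation on its sin-cone (Lemma \ref{key}). Proving this takes the derivatives of three monomials, and no geometric structure is involved. Both equations \eqref{nk} are then read off without differentiating in $t$ again. The theorems below are known, and what we gain is economy of proof. The lemma has its origin in the cone argument, as we explain in Remark \ref{origin}.

In Section \ref{sec2} we fix conventions. We also reprove there the companion result of \cite{FIMU}, that totally geodesic hypersurfaces of nearly K\"ahler $6$-manifolds are Sasaki-Einstein. This result is not used afterwards.

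In Section \ref{sec3} we prove the lemma and the main theorem (Theorem \ref{main}), including the explicit forms, the Einstein metric and the conical singularities. The converse (Corollary \ref{conv}) needs no further calculation, and it is enough to assume \eqref{nk} along one slice.

Finally, in Section \ref{sec4} a third substitution in the lemma gives the nearly parallel $G_2$-structures of Bilal and Metzger \cite{BM}.

\section{Sasaki-Einstein structures on $5$-manifolds}\label{sec2}

In this section we recall the normal forms of the two structures, and then we consider totally geodesic hypersurfaces. Manifolds are connected, and $e^{ij}$ stands for $e^i\wedge e^j$.

An $SU(2)$-structure on $N^5$ is a quadruplet $(\eta,\omega_i)$ which in suitable local coframes reads \cite{CS}
\begin{equation}\label{su2}
\eta=e^5,\qquad \omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad \omega_3=e^{14}+e^{23}.
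\end{equation}
Thus $\omega_i\wedge\omega_j=\delta_{ij}v$, with $v=2e^{1234}$. An $SU(3)$-structure on $M^6$ is a pair of forms $F$, $\Psi=\Psi_++i\Psi_-$ which in suitable local coframes reads
\begin{equation}\label{su3}
F=f^{12}+f^{34}+f^{56},\qquad \Psi=(f^1+if^2)\wedge(f^3+if^4)\wedge(f^5+if^6).
\end{equation}
The associated metrics $g_5$ and $g_6$ make these coframes orthonormal.

On a hypersurface $N^5\subset M^6$ with unit normal $\nu$ we may choose the coframe so that $f^6$ is dual to $\nu$. Hence the restrictions to $N^5$ of
\begin{equation}\label{induced}
\eta=-\nu\lrcorner F,\qquad \omega_1=F,\qquad \omega_2=\nu\lrcorner\Psi_-,\qquad \omega_3=-\nu\lrcorner\Psi_+
\end{equation}
form an $SU(2)$-structure, and $\Psi_+$ restricts to $\eta\wedge\omega_2$.

For the next theorem only, we use the standard fact that \eqref{nk} agrees with Gray's definition of a nearly K\"ahler manifold (\cite{RC}; see also \cite[Theorem 4.2]{Ver}). Precisely, if $\nabla$ is the Levi-Civita connection, then \eqref{nk} implies that $\nabla F$ is totally skew-symmetric, so that
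\begin{equation}\label{gray}
\nabla_XF=\tfrac13\,X\lrcorner\, dF=X\lrcorner\Psi_+ .
\end{equation}

\begin{thm}[{\cite[Lemma 2.1, Theorem 2.2]{FIMU}}]\label{tg}
The $SU(2)$-structure \eqref{induced} on a totally geodesic hypersurface of a nearly K\"ahler $6$-manifold satisfies \eqref{se}.
\end{thm}

\begin{proof}
Restricting $dF=3\Psi_+$ gives $d\omega_1=3\eta\wedge\omega_2$. As $\nu$ is parallel along $N^5$, \eqref{gray} gives, for $X,Y$ tangent to $N^5$,
\[
(\nabla_X\eta)(Y)=-\Psi_+(X,\nu,Y)=-\omega_3(X,Y).
\]
So $d\eta=-2\omega_3$, and the vector field $\xi$ dual to $\eta$ is Killing.

The local flow of $\xi$ preserves $g_5$, $\eta$ and the orientation. It therefore acts by isometries on the bundle of self-dual $2$-forms on $\ker\eta$. The $\omega_i$ are an orthogonal frame of this bundle, all of the same constant length, so $L_\xi\omega_i=\sum_ja_{ij}\omega_j$ with $(a_{ij})$ skew-symmetric. By Cartan's formula $L_\xi\omega_i=\xi\lrcorner\,d\omega_i$, whence $L_\xi\omega_1=3\omega_2$ and $L_\xi\omega_3=0$. Skew-symmetry forces $\xi\lrcorner\,d\omega_2=-3\omega_1$. Finally, $\eta\wedge\omega_2$ is exact and $d\eta\wedge\omega_2=0$, so $\eta\wedge d\omega_2=0$. Contracting with $\xi$ we get
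\[
d\omega_2=\eta\wedge(\xi\lrcorner\,d\omega_2)=-3\eta\wedge\omega_1. \qedhere
\]
\end{proof}

\begin{rem}
The proof in \cite{FIMU} uses the characteristic connection, Kirichenko's theorem that its torsion is parallel, and a quadratic identity for that torsion. Here the flow of $\xi$ replaces them. The Killing property of $\xi$ goes back to Blair \cite{Bl}. The step $\eta\wedge d\omega_2=0$ is also used by Cappelletti-Montano and Dileo \cite{CD}, who extend Theorem \ref{tg} to a wider class of hypersurfaces.
\end{rem}

\section{Nearly K\"ahler structures on sin-cones}\label{sec3}

In this section $t$ is the coordinate on $\RR$, and we write $s=\sin t$, $c=\cos t$. We begin with the identity, in which $N$ is any manifold.

\begin{lem}\label{key}
Let $k\ge2$, and let $\alpha,\beta,\gamma,\delta$ be forms on $N$ of degrees $k-1$, $k$, $k-2$, $k-1$. On $N\times\RR$ put
\begin{equation}\label{AB}
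A=s^{k-1}(s\alpha+c\delta)+s^{k-2}dt\wedge\gamma,\qquad
B=s^k\beta+s^{k-1}dt\wedge(c\alpha-s\delta).
\end{equation}
Then
\begin{equation}\label{id}
dA-kB=s^k(d\alpha-k\beta)+s^{k-1}c\,d\delta-s^{k-2}dt\wedge\big(d\gamma-(k-1)\delta\big).
\end{equation}
In particular, $dA=kB$ if and only if
\begin{equation}\label{pairs}
d\alpha=k\beta,\qquad d\gamma=(k-1)\delta .
\end{equation}
\end{lem}

\begin{proof}
The product rule and $c^2=1-s^2$ give
\begin{align*}
d(s^k\alpha)&=s^kd\alpha+ks^{k-1}c\,dt\wedge\alpha,\\
d(s^{k-1}c\,\delta)&=s^{k-1}c\,d\delta+\big((k-1)s^{k-2}-ks^k\big)\,dt\wedge\delta,\\
d(s^{k-2}dt\wedge\gamma)&=-s^{k-2}dt\wedge d\gamma .
\end{align*}
Adding these and subtracting $kB$ yields \eqref{id}. Since $d\gamma=(k-1)\delta$ implies $d\delta=0$, the equations \eqref{pairs} make \eqref{id} vanish. Conversely, suppose that \eqref{id} vanishes at the points of one slice $N\times\{t_0\}$ with $\sin t_0\ne0$. Its $dt$-component gives $d\gamma=(k-1)\delta$, hence $d\delta=0$, and what remains gives $d\alpha=k\beta$.
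\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.7]{FIMU}}]\label{main}
Let $(\eta,\omega_i)$ be an $SU(2)$-structure on $N^5$ satisfying \eqref{se}. Then the forms
\begin{equation}\label{forms}
\begin{aligned}
F&=s^2(s\omega_1+c\omega_3)-s\,dt\wedge\eta,\\
\Psi_+&=s^3\eta\wedge\omega_2+s^2dt\wedge(c\omega_1-s\omega_3),\\
\Psi_-&=s^3\eta\wedge(s\omega_3-c\omega_1)+s^2dt\wedge\omega_2
\end{aligned}
\end{equation}
satisfy \eqref{nk} on $N^5\times\RR$. On $N^5\times(0,\pi)$ they define a nearly K\"ahler structure, whose metric is the Einstein metric $g_6=dt^2+s^2g_5$.

If $N^5$ is compact, then $N^5\times[0,\pi]$, with each end collapsed to a point, is a compact nearly K\"ahler space with conical singularities at $t=0$ and $t=\pi$.
\end{thm}

\begin{proof}
\emph{The equations.} From $\omega_i\wedge\omega_j=\delta_{ij}v$ we have
\[
-\tfrac12F\wedge F=-\tfrac12s^4v+s^3dt\wedge\eta\wedge(c\omega_3+s\omega_1).
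\]
Comparing this and \eqref{forms} with \eqref{AB}, we see that $(F,\Psi_+)$ and $(\Psi_-,-\frac12F\wedge F)$ are both pairs $(A,B)$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cccc}
k&A&B&\alpha&\beta&\gamma&\delta\\ \hline
3&F&\Psi_+&\omega_1&\eta\wedge\omega_2&-\eta&\omega_3\\
4&\Psi_-&-\frac12F\wedge F&\eta\wedge\omega_3&-\frac12v&\omega_2&-\eta\wedge\omega_1
\end{array}
\end{equation}
By Lemma \ref{key}, the system \eqref{nk} is therefore equivalent to
\[
d\omega_1=3\eta\wedge\omega_2,\quad d\eta=-2\omega_3,\quad
d(\eta\wedge\omega_3)=-2v,\quad d\omega_2=-3\eta\wedge\omega_1 .
\]
The third equation follows from the second, and the other three are \eqref{se}.

The remaining assertions are routine, and we check them for completeness.

\emph{The structure and its metric.} Let $0<t<\pi$. As in \cite{BLPS}, we rotate and rescale a coframe \eqref{su2}:
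\begin{equation}\label{coframe}
f^1+if^3=s(s+ic)(e^1+ie^3),\qquad f^j=se^j\ \ (j=2,4,5),\qquad f^6=dt .
\end{equation}
Since $\omega_3+i\omega_1=(e^1+ie^3)\wedge(e^4+ie^2)$, this multiplies $\omega_3+i\omega_1$ by $s^2(s+ic)$, and it multiplies $\omega_2$ by $s^2$. So the forms \eqref{su3} of this coframe are
\[
s^2(s\omega_1+c\omega_3)+s\eta\wedge dt,\qquad
s^2\big(\omega_2+i(s\omega_3-c\omega_1)\big)\wedge(s\eta+i\,dt),
\]
which are the forms $F$ and $\Psi$ of \eqref{forms}. Hence we have an $SU(3)$-structure, with metric $\sum(f^j)^2=dt^2+s^2g_5$. A Sasaki-Einstein $5$-manifold has $\Ric=4g_5$. The warped product formulae \cite[9.106]{Bes} then give $\Ric(\partial_t,\partial_t)=5$, no mixed terms, and $(4+s^2-4c^2)g_5=5s^2g_5$ along $N^5$. Thus $\Ric=5g_6$.

\emph{The singularities.} For compact $N^5$ the diameter of the slices tends to zero at both ends. So the metric completion adds one point at each end, and it is compact. Near $t=0$ put $r=t$. Replacing $s$ by $r$ and $s+ic$ by $i$ in \eqref{coframe} gives an $SU(3)$-structure with the cone metric $dr^2+r^2g_5$, namely
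\begin{align*}
F_C&=r^2\omega_3+r\eta\wedge dr=-\tfrac12\,d(r^2\eta),\\
\Psi_C&=r^2(\omega_2-i\omega_1)\wedge(r\eta+i\,dr)=\tfrac13\,d\big(r^3(\omega_1+i\omega_2)\big).
\end{align*}
These forms are closed, so this is a Calabi-Yau cone. The matrix relating the two coframes depends only on $r$, is smooth at $r=0$, and equals the identity there. Hence $(F,\Psi)=(F_C,\Psi_C)+O(r)$, measured in the cone metric. Near $t=\pi$ the same argument applies with $r=\pi-t$ and $s+ic$ replaced by $-i$. The model there is the conjugate cone $(-F_C,\overline{\Psi}_C)$.
\end{proof}

The table \eqref{table} is valid for every $SU(2)$-structure. So the proof of Lemma \ref{key} also gives the converse \cite[Corollary 3.8]{FIMU}, under a weaker hypothesis.

\begin{co}\label{conv}
For an $SU(2)$-structure $(\eta,\omega_i)$ on $N^5$ the following are equivalent:
\begin{itemize}
\item[i)] it is Sasaki-Einstein;
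\item[ii)] the structure \eqref{forms} on $N^5\times(0,\pi)$ is nearly K\"ahler;
\item[iii)] for some $t_0\in(0,\pi)$, the equalities \eqref{nk} between forms on $N^5\times(0,\pi)$ hold at every point of $N^5\times\{t_0\}$.
\end{itemize}
\end{co}

\begin{proof}
Theorem \ref{main} shows that i) implies ii), and ii) contains iii). Under iii), the last step in the proof of Lemma \ref{key} gives \eqref{pairs} for both rows of \eqref{table}, and these equations include \eqref{se}.
\end{proof}

\begin{rem}\label{origin}
The shape of \eqref{AB} comes from the cone splitting used in \cite{MO}, together with the correspondence between special Killing forms and parallel forms on cones \cite{Sem}. Assume \eqref{pairs}. On $N\times\RR^2$, with coordinates $(x,z)$ on $\RR^2$, the form
\[
\Phi=\tfrac1k\,d(x^k\alpha)+\tfrac1{k-1}\,dz\wedge d(x^{k-1}\gamma)
\]
is closed and homogeneous of degree $k$ for $E=x\partial_x+z\partial_z$. Along $(x,z)=(s,c)$, the forms $E\lrcorner\Phi$ and $\Phi$ pull back to $A$ and $B$, and Cartan's formula reads $dA=kB$. Thus the lemma is what is left of the cone argument once the metric, the holonomy group and the seventh dimension are removed.
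\end{rem}

\section{Nearly parallel $G_2$-structures on sin-cones}\label{sec4}

In this section we apply Lemma \ref{key} over a $6$-manifold. Recall that a family of $SU(3)$-structures $(F(t),\Psi(t))$ on $M^6$, with metrics $g(t)$, determines the $G_2$-structure
\[
\phi=F(t)\wedge dt-\Psi_-(t),\qquad *\phi=\tfrac12F(t)\wedge F(t)+\Psi_+(t)\wedge dt,
\]
with metric $dt^2+g(t)$. It is \emph{nearly parallel} if $d\phi=4*\phi$. Given one $SU(3)$-structure $(F,\Psi)$, we take $F(t)=s^2F$ and $\Psi(t)=s^3(s-ic)\Psi$ for $0<t<\pi$. Then $g(t)=s^2g_6$ and
\begin{equation}\label{g2}
\begin{aligned}
\phi&=s^3(-s\Psi_-+c\Psi_+)+s^2dt\wedge F,\\
*\phi&=\tfrac12s^4F\wedge F+s^3dt\wedge(-c\Psi_--s\Psi_+).
\end{aligned}
\end{equation}

\begin{thm}[{\cite{BM}, \cite[Theorem 5.3, Corollary 5.4]{FIMU}}]
The $G_2$-structure \eqref{g2} on $M^6\times(0,\pi)$ is nearly parallel if and only if $(F,\Psi_+,\Psi_-)$ is nearly K\"ahler.
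\end{thm}

\begin{proof}
The pair $(\phi,*\phi)$ is \eqref{AB} with $k=4$ and
\[
(\alpha,\beta,\gamma,\delta)=\big(-\Psi_-,\ \tfrac12F\wedge F,\ F,\ \Psi_+\big).
\]
For these forms, \eqref{pairs} is exactly \eqref{nk}.
\end{proof}

\end{document}
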